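\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inc}{\mathrm{in}}

\begin{document}

\title[Field concentration for Maxwell's equations]{Field concentration between two perfect conductors for Maxwell's equations}
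\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-harmonic electromagnetic wave is scattered by two convex perfect conductors in $\bR^3$ at a small distance $\eps$ from each other. For every wave number $k>0$ we show that the optimal blow-up rate is $(\eps|\log\eps|)^{-1}$ for the electric field and $(\sqrt\eps\,|\log\eps|)^{-1}$ for the magnetic field. The second rate is larger than the one predicted by magnetostatics and, unlike it, does not depend on the curvatures. We find the singular parts of both fields, with error bounds that are uniform as $k\to0$. Their common amplitude is the voltage across the gap, which we compute to all orders in $1/|\log\eps|$.
\end{abstract}

\maketitle

\section{Introduction and Main results}

When an electromagnetic wave meets two metallic bodies that almost touch, the field in the gap can be far stronger than the incident one. The analysis of such concentration effects goes back to \cite{Kel,BASL} and has been carried out mostly for static models. This paper deals with the full Maxwell system at an arbitrary frequency.

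Let $D_1\subset\{x_3>0\}$ and $D_2\subset\{x_3<0\}$ be bounded convex open sets in $\bR^3$ with smooth boundaries, whose closures meet only at the origin. For $\eps\in[0,1)$ put
$$
D_1^\eps=D_1+\tfrac\eps2e_3,\qquad D_2^\eps=D_2-\tfrac\eps2e_3,\qquad \Omega^\eps=\bR^3\setminus\overline{D_1^\eps\cup D_2^\eps},
$$
and fix $R$ such that all these conductors lie in the ball $B_{R/2}$. For $\eps>0$ and a wave number $k>0$, the total field solves
\begin{equation}\label{maxwell}
\left\{
\begin{aligned}
&\curl E=ikH,\quad \curl H=-ikE&&\text{in }\Omega^\eps,\\
&\nu\times E=0&&\text{on }\partial\Omega^\eps,\\
&(E-E^\inc,H-H^\inc)\text{ is outgoing}.
\end{aligned}
\right.
\end{equation}
Here $\nu$ is the unit normal, and the incident field $(E^\inc,H^\inc)$ solves the same two equations in $\bR^3$. A pair $(E,H)$ is \emph{outgoing} if $H\times\hat x-E=o(1/|x|)$ at infinity, where $\hat x=x/|x|$. Problem \eqref{maxwell} has a unique solution, which is smooth up to the boundary \cite{CK,Ned}. We ask how large $E$ and $H$ become as $\eps\to0$.

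Both fields are divergence free, and $\nu\cdot H=0$ on the boundary. At $k=0$ the system therefore splits formally into the perfect conductivity problem for $E$ and the insulated conductivity problem for $H$. For the first, the optimal rate in $\bR^3$ is $(\eps|\log\eps|)^{-1}$ \cite{BLY1,LimYun}, and asymptotic formulas are known \cite{KLY,LLY}. For the second, the bound $\eps^{-1/2}$ of Bao, Li, and Yin \cite{BLY2} was improved by Yun \cite{Yun} on the shortest segment between two balls, and by Li and Yang \cite{LY} in general. Dong, Li, and Yang \cite{DLY,DLY2} then identified the rate $\eps^{(\alpha-1)/2}$, with $\alpha$ as in \eqref{alpha} below. See also \cite{LZhao,Ma,Chen}. The insulated problem for the $p$-Laplacian was treated by Dong, Yang, and Zhu \cite{DYZ}. For other static models we refer to the survey \cite{DY} and the recent papers \cite{DYZ2,LZhang}.

The extension of this theory to Maxwell's equations is among the problems raised in Kang's survey \cite{Kang}. The closest results we know concern the quasi-static regime. Deng, Fang, and Liu \cite{DFL} considered the two-dimensional Helmholtz equation. Deng, Liu, and Zhu \cite{DLZ} expanded the electric field near two balls of high permittivity in powers of the frequency. They showed that the leading coefficient blows up at the static rate and that the next one is bounded. We are not aware of earlier sharp estimates for \eqref{maxwell} at a fixed frequency, or of any that describe the magnetic field when $k>0$.

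Write $x=(x',x_3)$. For some $R_0\in(0,1/3)$, the facing parts of $\partial D_1^\eps$ and $\partial D_2^\eps$ are the graphs
$$
\Gamma_+=\{x_3=\tfrac\eps2+h_1(x'),\ |x'|<R_0\},\qquad \Gamma_-=\{x_3=-\tfrac\eps2+h_2(x'),\ |x'|<R_0\},
$$
where $h_i(0)=0$ and $\nabla h_i(0)=0$. We assume throughout that the contact is nondegenerate, so that after a rotation
\begin{equation}\label{contact}
h_1-h_2=q(x')+O(|x'|^3),\qquad q(x')=a_1x_1^2+a_2x_2^2,\qquad a_1,a_2>0.
\end{equation}
We decrease $R_0$ so that $h_1-h_2\ge q/2$. Let $\Omega_r$ be the part of the gap between $\Gamma_-$ and $\Gamma_+$ where $|x'|<r$, and set
$$
\delta=\eps+h_1-h_2,\qquad \rho=(\eps+|x'|^2)^{1/2},\qquad u=\frac{x_3-h_2(x')+\eps/2}{\delta(x')}.
$$
Thus $\delta$ is comparable to $\rho^2$, while $u=0$ on $\Gamma_-$ and $u=1$ on $\Gamma_+$. Let $m(\theta)=q(\cos\theta,\sin\theta)$, let $\lambda$ be the first nonzero eigenvalue of $-(mf')'=\lambda mf$ on the circle, and put
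\begin{equation}\label{alpha}
\alpha=\sqrt{1+\lambda}-1,\qquad\text{so that}\quad \lambda=\alpha(\alpha+2).
\end{equation}
The test function $e^{i\theta}$ shows that $\lambda\le1$. Hence $0<\alpha\le\sqrt2-1<1/2$.

We begin with pointwise bounds that are uniform in the distance and in the frequency.

\begin{theorem}\label{thm:upper}
Let $k_0>0$. There are positive constants $r_0$, $\eps_0$, and $C$, depending only on $D_1$, $D_2$, $R$, and $k_0$, with the following property. Let $0<\eps\le\eps_0$ and $0<k\le k_0$, suppose that $|E^\inc|,|H^\inc|\le1$ in $B_{3R}$, and let $(E,H)$ solve \eqref{maxwell}. Then $|E|+|H|\le C$ in $(\Omega^\eps\cap B_{2R})\setminus\Omega_{r_0}$, and in $\Omega_{r_0}$,
\begin{align}
|E(x)|&\le\frac{C}{|\log\eps|\,(\eps+|x'|^2)}+C,\label{upperE}\\
|H(x)|&\le \frac{Ck\log(2+|x'|^2/\eps)}{|\log\eps|\,(\eps+|x'|^2)^{1/2}}+C(\eps+|x'|^2)^{\frac{\alpha-1}2}.\label{upperH}
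\end{align}
\end{theorem}

The singular parts of both fields are governed by a single number, the voltage
$$
V=\int_{-\eps/2}^{\eps/2}E_3(0,x_3)\,dx_3.
$$
The magnetic profile is the planar vector field
\begin{equation}\label{profile}
\cH(y)=\frac{\log(1+q(y))}{2q(y)}\,y^\perp+\nabla\varphi(y),\qquad y^\perp=(-y_2,y_1).
\end{equation}
Here $\varphi$ is the bounded function constructed in Lemma \ref{lem:profile}. It is chosen so that $\dv((1+q)\cH)=0$, and it vanishes when $a_1=a_2$. We write $\cH_\eps(x')=\eps^{-1/2}\cH(x'/\sqrt\eps)$ and regard planar fields as fields in $\bR^3$ with zero third component.

\begin{theorem}\label{thm:asym}
In the setting of Theorem \ref{thm:upper} we have $|V|\le C/|\log\eps|$, and in $\Omega_{r_0}$,
\begin{equation}\label{asym}
|E-V\nabla u|\le C,\qquad |H+ikV\cH_\eps|\le C(\eps+|x'|^2)^{\frac{\alpha-1}2}.
\end{equation}
\end{theorem}

For two balls of radii $R_1$ and $R_2$, with $a=\frac12(R_1^{-1}+R_2^{-1})$, the second estimate reads
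$$
H=-ikV\,\frac{\log(1+a|x'|^2/\eps)}{2a|x'|^2}\,(-x_2,x_1,0)+O\big((\eps+|x'|^2)^{\frac{\sqrt2-2}2}\big).
$$

To compute $V$, fix $k>0$ and let $u_0$ be the function $u$ for $\eps=0$. Lemma \ref{lem:antenna} provides a unique outgoing solution $(E^*,H^*)$ outside the touching conductors for which $E^*$ behaves like $\nabla u_0$ at the origin. This is the field radiated when a unit voltage is applied at the contact point. Let $E^*_\infty$ be its far field pattern, so that $E^*(x)=|x|^{-1}e^{ik|x|}(E^*_\infty(\hat x)+o(1))$, and define
\begin{equation}\label{defQ}
\cQ=\frac1{ik}\int_{\partial B_R}(E^*\times H^\inc-E^\inc\times H^*)\cdot\hat x\,dS,\qquad c_*=\frac\pi{\sqrt{a_1a_2}}.
\end{equation}
The next theorem shows that the rates in Theorem \ref{thm:upper} are attained for every pair of conductors and at every frequency.

\begin{theorem}\label{thm:voltage}
Let $k>0$. There are constants $\cC_0\in\bC$ and $C,\eps_0>0$, depending only on $D_1$, $D_2$, $R$, and $k$, such that for $0<\eps\le\eps_0$ and every incident field as in Theorem \ref{thm:upper},
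\begin{equation}\label{circuit}
\big|(c_*|\log\eps|+\cC_0)V-\cQ\big|\le C\eps^{1/3}.
\end{equation}
Consequently, for a fixed incident field,
\begin{equation}\label{limits}
\begin{aligned}
\lim_{\eps\to0}\eps\,|\log\eps|\,\|E\|_{L^\infty(\Omega_{r_0})}&=|\cQ|/c_*,\\
\lim_{\eps\to0}\sqrt\eps\,|\log\eps|\,\|H\|_{L^\infty(\Omega_{r_0})}&=k\,\|\cH\|_{L^\infty(\bR^2)}\,|\cQ|/c_*,
\end{aligned}
\end{equation}
where $0<\|\cH\|_{L^\infty(\bR^2)}<\infty$. For the plane wave $E^\inc=\mathbf p\,e^{ik\mathbf d\cdot x}$, with unit vectors $\mathbf d\in\bS^2$ and $\mathbf p\in\bC^3$ satisfying $\mathbf p\cdot\mathbf d=0$, we have
\begin{equation}\label{plane}
\cQ=-4\pi k^{-2}\,\mathbf p\cdot E^*_\infty(-\mathbf d).
\end{equation}
For each $\mathbf d$ outside a closed null set, $\cQ\ne0$ for all polarizations $\mathbf p$ outside one complex line.
\end{theorem}

Our last result is an example in which the factor $k$ in \eqref{upperH} is sharp, uniformly at low frequencies.

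\begin{theorem}\label{thm:low}
Let $D_2$ be the mirror image of $D_1$ in $\{x_3=0\}$, and let $E^\inc=e_3e^{ikx_1}$. There is $c>0$ such that for all $\eps,k\in(0,c)$,
$$
\|E\|_{L^\infty(\Omega_{r_0})}\ge\frac c{\eps\,|\log\eps|},\qquad \|H\|_{L^\infty(\Omega_{r_0})}\ge\frac{ck}{\sqrt\eps\,|\log\eps|}.
$$
\end{theorem}

\begin{remark}
The first term in \eqref{upperH} comes from the displacement current $-ikE$ that crosses the gap, and it has no static counterpart. In Theorem \ref{thm:low} the magnetic field exceeds the magnetostatic bound $\eps^{(\alpha-1)/2}$ as soon as $k\gg\eps^{\alpha/2}|\log\eps|$. So the quasi-static approximation of $H$ can fail even when the wavelength is much larger than the conductors. Formula \eqref{circuit} has the form of the classical equivalent circuit of a receiving antenna, in which the gap is a load of capacitance $c_*|\log\eps|$. The use of reciprocity in its proof follows that engineering picture (see, e.g., \cite{Har}).
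\end{remark}

The main tool is taken from \cite{DYZ}. There the gap is flattened, on the scale $\rho$, by a map whose vertical coordinate lines meet both boundaries at right angles, and the solution is extended by periodic reflection. Periodic reflection appears earlier in \cite{BLY2,LY}. The right angles were introduced in \cite{DYZ} to preserve the Neumann condition for an equation in nondivergence form. We observe that the same map turns each of the conditions $\nu\times E=0$ and $\nu\cdot H=0$ into the vanishing of individual components, so that the reflected fields and coefficients are Lipschitz. As in \cite{DYZ}, the resulting local bound is then combined with a decay estimate between the scales $1$ and $\sqrt\eps$.

Section \ref{sec2} contains the local bound. In Sections \ref{sec3} and \ref{sec4} we apply it to the electric and the magnetic boundary condition. The two are coupled in Section \ref{sec5}, where we also rule out resonances of the gap and prove Theorems \ref{thm:upper} and \ref{thm:asym}. Theorems \ref{thm:voltage} and \ref{thm:low} are proved in Sections \ref{sec6} and \ref{sec7}.

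\section{Flattening and reflection}\label{sec2}

In Sections \ref{sec2}--\ref{sec4}, $\eps>0$ is small, constants depend only on $D_1$ and $D_2$, and vector fields are complex valued and smooth up to the boundary. We call $F$ \emph{normal} if $\nu\times F=0$ on $\Gamma_\pm$, and \emph{tangential} if $\nu\cdot F=0$ on $\Gamma_\pm$. Let $S(x')$ be the closed vertical segment joining $\Gamma_-$ to $\Gamma_+$ over $x'$, and let $\Omega_{x_0,t}=\{x\in\Omega_{R_0}:|x'-x_0'|<t\}$.

Fix $x_0$ in the gap. In this section $\rho=\rho(x_0')$ and $\ell=\delta(x_0')$. On the cylinders $Q_t=\{|y'-x_0'|<t,\ 0<y_3<\ell\}$ we put $s=y_3/\ell$ and define
\begin{gather*}
\Phi(y)=\big(y'-\delta(y')g(y',s),\ h_2(y')-\tfrac\eps2+s\,\delta(y')\big),\\
g(y',s)=s(1-s)^2\,\nabla h_2(y')-s^2(1-s)\,\nabla h_1(y').
\end{gather*}
Up to normalization this is the map of \cite[Section 3]{DYZ}, without the mollification needed there for $C^{1,1}$ boundaries.

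\begin{lemma}\label{lem:map}
There are $c_0\in(0,1/4)$ and $\rho_0\in(0,R_0/2)$ such that if $\rho\le\rho_0$, then $\ell\le c_0\rho$ and the following hold.
\begin{enumerate}
\item[(a)] $|D\Phi-I|\le1/2$ and $|D^2\Phi|\le C/\rho$ in $Q_{c_0\rho}$.
\item[(b)] $\Phi$ maps the faces $\{y_3=0\}$ and $\{y_3=\ell\}$ into $\Gamma_-$ and $\Gamma_+$. On these faces $\partial_3\Phi$ is parallel to $\nu$.
\item[(c)] $\Phi(Q_{t/2})\subset\Omega_{x_0,t}$ for $\ell\le t\le c_0\rho$, and $S(x_0')\subset\Phi(\overline{Q_{\ell/4}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\Phi(y)$ and recall that $\ell$ is comparable to $\rho^2$. For $|y'-x_0'|\le c_0\rho$ we have $|\nabla h_i|+|\nabla\delta|\le C\rho$, and so $|\delta/\ell-1|\le Cc_0$. Therefore
$$
\partial_{y'}x'=I+O(\rho^2),\qquad |\partial_{y_3}x'|+|\partial_{y'}x_3|\le C\rho,\qquad \partial_{y_3}x_3=\delta/\ell.
$$
The second derivatives are bounded, except that $|\partial_{y_3}^2x'|\le C\rho^3/\ell^2$ and $|\partial_{y'}\partial_{y_3}x_3|\le C\rho/\ell$. We get (a) by choosing first $c_0$ and then $\rho_0$ small. On the faces $g=0$, while $\partial_sg=\nabla h_2$ at $s=0$ and $\partial_sg=\nabla h_1$ at $s=1$. Hence $\partial_3\Phi=(\delta/\ell)(-\nabla h_i,1)$ there, which gives (b).

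Since $\partial_{y_3}(x_3-h_i(x'))=\delta/\ell+O(\rho^2)>0$ for $i=1,2$, the image of $\Phi$ lies between $\Gamma_-$ and $\Gamma_+$. Also $|x'-y'|\le C\rho^3\le\ell/4$, and the first inclusion in (c) follows. For each $s$, the map $y'\mapsto x_0'+\delta(y')g(y',s)$ is a contraction of $\{|y'-x_0'|\le\ell/4\}$. Its fixed point $y'(s)$ is continuous in $s$. Thus $s\mapsto\Phi(y'(s),s\ell)$ is a path in $S(x_0')$ that joins the two endpoints, and so it covers $S(x_0')$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\rho\le\rho_0$ and $\ell\le t\le c_0\rho$, and let $F$ be normal or tangential in $\Omega_{x_0,t}$. Then
\begin{equation}\label{local}
\sup_{S(x_0')}|F|+\Big(\frac t\ell\Big)^{\frac12}\osc_{S(x_0')}F\le C\Big(\fint_{\Omega_{x_0,t}}|F|^2\Big)^{\frac12}+Ct\sup_{\Omega_{x_0,t}}\big(|\curl F|+|\dv F|\big),
\end{equation}
where $\osc_SF=\sup_{x,z\in S}|F(x)-F(z)|$.
\end{proposition}

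\begin{proof}
In $Q_{t/2}$ put $\tilde F=D\Phi^T\,F\circ\Phi$ and $A=\det D\Phi\,(D\Phi^TD\Phi)^{-1}$. The usual transformation rules are
\begin{equation}\label{piola}
\curl\tilde F=\det D\Phi\;D\Phi^{-1}(\curl F)\circ\Phi,\qquad \dv(A\tilde F)=\det D\Phi\;(\dv F)\circ\Phi.
\end{equation}
By Lemma \ref{lem:map}(b), $A_{13}=A_{23}=0$ on both faces. On the faces we also have $\tilde F_1=\tilde F_2=0$ if $F$ is normal, and $\tilde F_3=0$ if $F$ is tangential. We extend these vanishing entries of $\tilde F$ and of the symmetric matrix $A$ oddly across the faces, and all other entries evenly.

The extensions are $2\ell$-periodic in $y_3$ and Lipschitz in the cylinder $\{|y'-x_0'|<t/2\}$. The matrix $A$ is uniformly elliptic and $|\nabla A|\le C/\rho\le C/t$. The function $\dv(A\tilde F)$ and the components of $\curl\tilde F$ are each even or odd across the faces, so the bounds given by \eqref{piola} hold in the whole cylinder. In the sense of distributions,
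$$
\partial_i(A_{ij}\partial_j\tilde F_l)=\partial_i\big(A_{ij}(\partial_j\tilde F_l-\partial_l\tilde F_j)-(\partial_lA_{ij})\tilde F_j\big)+\partial_l\dv(A\tilde F).
$$
Divide all lengths by $t$. Each $\tilde F_l$ then solves a scalar equation $\dv(A\nabla\tilde F_l)=\dv f_l$ with uniformly Lipschitz coefficients, where $|f_l|\le C(|\tilde F|+|\curl\tilde F|+|\dv(A\tilde F)|)$. The Caccioppoli and Sobolev inequalities bound $\tilde F$ locally in $L^6$. The interior $W^{1,6}$ estimate then bounds it locally in $C^{1/2}$.

We use this on $\{|y'-x_0'|<t/2,\ |y_3|<2t\}$. Since $t\ge\ell$, the mean of $|\tilde F|^2$ over this set is at most $C$ times its mean over $Q_{t/2}$. Hence $\sup|\tilde F|+t^{1/2}[\tilde F]_{C^{1/2}}$, taken over $\overline{Q_{\ell/4}}$, is bounded by the right-hand side of \eqref{local}. The set $Q_{\ell/4}$ has diameter at most $2\ell$, and the oscillation of $D\Phi$ on it is at most $C\ell/\rho\le C(\ell/t)^{1/2}$. Now \eqref{local} follows from Lemma \ref{lem:map}(c).
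\end{proof}

\section{The electric boundary condition}\label{sec3}

We show in this section that a normal field is close to a multiple of $\nabla u$. With $b=u\nabla h_1+(1-u)\nabla h_2$, direct computation gives
\begin{equation}\label{gradu}
\begin{gathered}
\nabla u=\frac{(-b,1)}\delta,\qquad |b|\le C|x'|,\qquad |\nabla_{x'}b|\le C,\\
|\Delta u|\le\frac C\delta,\qquad \Big|\nabla u-\frac{e_3}{\eps+q}\Big|\le\frac C\rho.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:E}
There is $r_0\in(0,\rho_0/2)$ with the following property. Let $\eps\le r_0^2/2$ and $1\le\gamma\le2$. Let $F$ be normal and divergence free in $\Omega_{2r_0}$, and put $V=\int_{S(0)}F_3\,dx_3$. Then
$$
|V|+\sup_{\Omega_{2r_0}}\rho^{\gamma-1}|F-V\nabla u|\le C\Big(\sup_{\Omega_{2r_0}\setminus\Omega_{r_0}}|F|+\sup_{\Omega_{2r_0}}\rho^\gamma|\curl F|\Big).
$$
\end{proposition}

\begin{proof}
We may assume that the sum in parentheses is at most $1$. Let $v(x')=\int_{S(x')}F_3\,dx_3$. On $\Gamma_\pm$ we have $F_l+F_3\partial_lh_i=0$ for $l=1,2$, and therefore
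$$
\partial_lv=\int_{S(x')}(\partial_lF_3-\partial_3F_l)\,dx_3.
$$
Since $|v|\le C$ for $r_0\le|x'|<2r_0$, it follows that for $|x'|<2r_0$,
\begin{equation}\label{vbounds}
|\nabla v|\le C\rho^{2-\gamma}\le C,\qquad |v|\le C,\qquad |v-V|\le C\rho^{3-\gamma}.
\end{equation}

The field $W=F-v\nabla u$ is normal, and $|\curl W|+|\dv W|\le C/\delta$ by \eqref{gradu} and \eqref{vbounds}. On each segment $S=S(x')$ the component $W_3$ has mean zero, and $W_l=-W_3\partial_lh_2$ at the lower endpoint. Hence $\sup_S|W|\le C\osc_SW$. We apply Proposition \ref{prop:local} at $x_0\in\Omega_{r_0}$ with $t=K\delta(x_0')$, where $K\ge1$. This is allowed when $r_0$ is small in terms of $K$, and it gives
$$
\sup_{\Omega_{r_0}}|W|\le C_1K^{-1/2}\sup_{\Omega_{2r_0}}|W|+CK^{1/2},
$$
with $C_1$ independent of $K$ and $r_0$. Choose $K$ with $C_1K^{-1/2}\le1/2$, and then $r_0$. Since $|W|\le C$ in $\Omega_{2r_0}\setminus\Omega_{r_0}$, we obtain $|W|\le C$ in $\Omega_{2r_0}$. Finally, $F-V\nabla u=W+(v-V)\nabla u$, and the last term is at most $C\rho^{1-\gamma}$ by \eqref{vbounds}.
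\end{proof}

From now on $r_0$ is fixed and $\eps\le r_0^2/2$. Then $|\log\rho|\ge1$ in $\Omega_{2r_0}$, and $\frac32\rho\le2r_0$ in $\Omega_{r_0}$.

\section{The magnetic boundary condition}\label{sec4}

We first need the decay of the energy in the insulated problem between two arbitrary radii. The exponent is the one found in \cite{DLY,DLY2}. We prove the form that we need by comparison with a homogeneous extension, a standard device in monotonicity formulas. Let $\Sigma_r$ be the lateral boundary $\{|x'|=r\}$ of $\Omega_r$. We call $w\in H^1(\Omega_r)$ a \emph{minimizer} in $\Omega_r$ if it minimizes the Dirichlet integral among the functions with the same trace on $\Sigma_r$. Such a $w$ is harmonic, is smooth up to $\Gamma_\pm$ for $|x'|<r$, and satisfies $\partial_\nu w=0$ there.

\begin{lemma}\label{lem:decay}
If $\sqrt\eps\le r\le r'\le2r_0$ and $w$ is a minimizer in $\Omega_{r'}$, then
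$$
\|\nabla w\|_{L^2(\Omega_r)}\le C(r/r')^{1+\alpha}\|\nabla w\|_{L^2(\Omega_{r'})}.
$$
\end{lemma}

\begin{proof}
We may take $w$ real. Let $\cE(r)=\int_{\Omega_r}|\nabla w|^2$, and consider a radius $r<r'$ for which $\kappa=r+\eps/r^2$ is small. In the coordinates $(x',s)$, $s=u(x)$, we have $dx=\delta\,dx'ds$, and by \eqref{gradu},
\begin{equation}\label{metric}
|\nabla w|^2=(1+O(|x'|))\big(|\nabla_{x'}w|^2+\delta^{-2}|\partial_sw|^2\big).
\end{equation}
Write $\cE'(r)=X+T$, where $X$ and $T$ are the integrals over $\Sigma_r$ of the squares of the normal and the tangential part of $\nabla w$. Let $f(\theta,s)$ be the trace of $w$ on $\Sigma_r$. After subtracting a constant from $w$, we have $\iint mf\,d\theta ds=0$. Split $f=f_0+f_1$ with $f_0(\theta)=\int_0^1f\,ds$. On $\Sigma_r$ we have $\delta=(1+O(\kappa))r^2m$ and $dS=r\delta\,d\theta ds$. Thus $T=(1+O(\kappa))(T_0+T_1)$, where
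$$
T_0=r\int m|f_0'|^2,\qquad T_1=r\iint m|\partial_\theta f_1|^2+\frac1r\iint\frac{|\partial_sf_1|^2}m.
$$
The definition of $\lambda$ and the Poincar\'e inequality in $s$ give
\begin{equation}\label{poinc}
\lambda r\int mf_0^2\le T_0,\qquad r\iint mf_1^2\le Cr^2T_1.
\end{equation}
Hence $\int_{\Sigma_r}w^2\,dS\le(1+C\kappa)r^2T/\lambda$. By Green's formula and the Cauchy--Schwarz inequality,
\begin{equation}\label{first}
\lambda\,\cE(r)^2\le(1+C\kappa)r^2XT.
\end{equation}

Next we compare $w$ in $\Omega_r$ with $\sigma^\alpha f_0+\sigma^3f_1$, where $\sigma=|x'|/r$. After integration in $s$, the two summands are orthogonal for the quadratic form on the right of \eqref{metric}. Since
$$
(1-Cr)r^2\sigma^2m\le\delta\le(1+Cr)r^2\sigma^2m+\eps,
$$
integration in $\sigma$ yields
\begin{align*}
\frac{\cE(r)}{1+C\kappa}\le{}&\frac{r^2}{2\alpha+2}\int m\big(\alpha^2f_0^2+|f_0'|^2\big)\\
&+\frac{r^2}8\iint m\big(9f_1^2+|\partial_\theta f_1|^2\big)+\frac16\iint\frac{|\partial_sf_1|^2}m.
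\end{align*}
By \eqref{poinc} and \eqref{alpha}, the first term on the right is at most $rT_0/(\alpha+2)$. The other two add up to at most $(\frac16+Cr^2)rT_1\le rT_1/(\alpha+2)$. Together with \eqref{first}, this shows that $e=(1-C\kappa)\cE(r)/r$ satisfies
$$
T\ge(\alpha+2)e,\qquad XT\ge\lambda e^2.
$$
The function $T\mapsto T+\lambda e^2/T$ increases for $T\ge\sqrt\lambda\,e$, and $\alpha+2>\sqrt\lambda$. Consequently
$$
\cE'(r)=X+T\ge(2\alpha+2)e=(2\alpha+2)(1-C\kappa)\frac{\cE(r)}r.
$$
This holds for all $r<r'$ in $[K\sqrt\eps,1/K]$, where $K$ is a large constant, and the integral of $\kappa/r$ over that interval is bounded. For the radii in the statement, we integrate from $Kr$ to $r'/K$ and use that $\cE$ is nondecreasing. If $Kr>r'/K$, the assertion is trivial.
\end{proof}

\begin{proposition}\label{prop:H}
Let $G$ be tangential and divergence free in $\Omega_{2r_0}$. Then
$$
\sup_{\Omega_{r_0}}\rho^{1-\alpha}|G|\le C\Big(\|G\|_{L^2(\Omega_{2r_0})}+\sup_{\Omega_{2r_0}}\rho^{3/2}|\curl G|\Big).
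$$
\end{proposition}

\begin{proof}
We may assume that the sum in parentheses is at most $1$. Let $\xi_l(x')$, $l=1,2$, be the value of $G_l+G_3\partial_lh_2$ at the point of $\Gamma_-$ over $x'$. The planar curl $\curl\xi=\partial_1\xi_2-\partial_2\xi_1$ equals $\curl G\cdot(-\nabla h_2,1)$ at that point. Define
$$
\phi(x)=\int_0^1\xi(tx')\cdot x'\,dt+\int_{h_2(x')-\eps/2}^{x_3}G_3(x',z)\,dz,\qquad P=G-\nabla\phi.
$$
Then $P_3=0$, and for $l=1,2$,
$$
P_l(x)=(x'^\perp)_l\int_0^1t\,(\curl\xi)(tx')\,dt+\int_{h_2(x')-\eps/2}^{x_3}(\partial_3G_l-\partial_lG_3)\,dz.
$$
Since $\rho(tx')\ge t\rho(x')$, we get $|P|\le C\rho^{-1/2}$. Thus $\|P\|_{L^2(\Omega_r)}\le Cr^{3/2}$ for $r\ge\sqrt\eps$.

Let $\sqrt\eps\le r\le2r_0$, put $t_j=2^{1-j}r_0$, and choose $J\ge0$ with $t_{J+1}<r\le t_J$. For $0\le j\le J$ let $w_j$ be the minimizer in $\Omega_{t_j}$ that equals $\phi$ on $\Sigma_{t_j}$. Both $G$ and $\nabla w_j$ are orthogonal to $\nabla(\phi-w_j)$ in $L^2(\Omega_{t_j})$, and $G-\nabla w_j=P+\nabla(\phi-w_j)$. Therefore
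$$
\|G-\nabla w_j\|_{L^2(\Omega_{t_j})}\le\|P\|_{L^2(\Omega_{t_j})}\le Ct_j^{3/2}.
$$
We apply Lemma \ref{lem:decay} to $w_0$ and to each $w_j-w_{j-1}$, which is a minimizer in $\Omega_{t_j}$. Because $\alpha<1/2$,
$$
\|G\|_{L^2(\Omega_r)}\le Ct_J^{3/2}+Cr^{1+\alpha}+C\sum_{j=1}^J(r/t_j)^{1+\alpha}t_j^{3/2}\le Cr^{1+\alpha}.
$$
For $x\in\Omega_{r_0}$ and $\rho=\rho(x')$, the set $\Omega_{x,c_0\rho}$ lies in $\Omega_{3\rho/2}$ and has volume at least $\rho^4/C$. Proposition \ref{prop:local} with $t=c_0\rho$ now gives $|G(x)|\le C\rho^{\alpha-1}+C\rho^{-1/2}\le C\rho^{\alpha-1}$.
\end{proof}

The curl of the actual magnetic field is of size $|V|\rho^{-2}$, which is too large for Proposition \ref{prop:H}. We will remove that part by means of the profile \eqref{profile}. Put
$$
\Lambda(t)=\log(1+t)+\frac{\log(1+t)}t.
$$
This function is smooth on $[0,\infty)$, with $0<\Lambda'(t)\le(1+t)^{-1}$ and $|\Lambda''(t)|\le C(1+t)^{-2}$. The first term in \eqref{profile} equals $\Lambda(q)y^\perp/(2(1+q))$.

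\begin{lemma}\label{lem:profile}
The solutions of
\begin{equation}\label{eqphi}
\dv\big((1+q)\nabla\varphi\big)=(a_1-a_2)\Lambda'(q)\,y_1y_2
\end{equation}
in the discs $\{|y|<n\}$ with zero boundary values converge, as $n\to\infty$, to a bounded solution $\varphi$ in $\bR^2$. With this $\varphi$ in \eqref{profile}, define
$$
\cK_\eps=\cH_\eps-\frac{|\log\eps|}{2(\eps+q)}\,x'^\perp.
$$
Then $\dv((\eps+q)\cH_\eps)=\dv((\eps+q)\cK_\eps)=0$ and
\begin{equation}\label{curls}
\curl\cH_\eps=\frac{e_3}{\eps+q},\qquad \curl\cK_\eps=\frac{e_3}{\eps+q}-\frac{\eps|\log\eps|}{(\eps+q)^2}\,e_3.
\end{equation}
Moreover,
\begin{equation}\label{profbounds}
\begin{aligned}
\rho|\cH_\eps|+\rho^2|\nabla\cH_\eps|&\le C\log(2+|x'|^2/\eps)&&\text{in }\bR^2,\\
\rho|\cK_\eps|+\rho^2|\nabla\cK_\eps|&\le C|\log\rho|&&\text{for }|x'|\le2r_0.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The solutions in the discs are odd in $y_1$ and in $y_2$. In the first quadrant, $\psi=y_1y_2/(1+q)$ satisfies
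$$
-\dv\big((1+q)\nabla\psi\big)=\Big(4(a_1+a_2)-\frac{|\nabla q|^2}{1+q}\Big)\psi\ge4\min(a_1,a_2)\,\psi.
$$
In that quadrant the right-hand side of \eqref{eqphi} has one sign and is bounded by $|a_1-a_2|\psi$. By the maximum principle, the solutions are monotone in $n$ and bounded by $C\psi$ there. So they converge, and rescaled interior estimates give $|\nabla^l\varphi|\le C(1+|y|)^{-l}$ for $l=0,1,2$.

The divergence identities follow from \eqref{eqphi} and $y^\perp\cdot\nabla q=2(a_2-a_1)y_1y_2$. For any function $g$ of one variable, the planar curl of $g(q)y^\perp$ is $2g(q)+2qg'(q)$. This gives \eqref{curls}. Finally, \eqref{profbounds} follows from the bounds on $\varphi$ and $\Lambda'$, together with $0\le\Lambda(q/\eps)-|\log\eps|-\log(\eps+q)\le1$.
\end{proof}

\section{Uniform estimates for the scattering problem}\label{sec5}

Constants may now depend on $R$ and $k_0$ as well, and $L=|\log\eps|$. For use in Section \ref{sec6} we allow a current that feeds the gap. Let $\chi(x')$ be a smooth cutoff that equals $1$ for $|x'|\le2r_0$ and has support in $\{|x'|<3r_0\}$. Put
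$$
\mathbf j=\frac{\eps L\chi}{(\eps+q)^2}\,e_3\quad\text{in }\Omega_{3r_0},\qquad \mathbf j=0\quad\text{in the rest of }\Omega^\eps.
$$
This field is smooth and divergence free. For $\tau\ge0$ and $0<k\le k_0$ we consider
\begin{equation}\label{fed}
\left\{
\begin{aligned}
&\curl E=ikH,\quad \curl H=-ik(E-\tau\mathbf j)&&\text{in }\Omega^\eps,\\
&\nu\times E=0&&\text{on }\partial\Omega^\eps,\\
&(E-E^\inc,H-H^\inc)\text{ is outgoing}.
\end{aligned}
\right.
\end{equation}
After subtracting a volume potential, this is the classical exterior boundary value problem, so it has a unique smooth solution. Both fields are divergence free, $E$ is normal, and $H$ is tangential. We define $V$ as before and set
$$
\cN=\sup_{(\Omega^\eps\cap B_{2R})\setminus\Omega_{r_0}}\big(|E|+|H|\big)+\sup_{\Omega_{r_0}}\rho^{7/4}|H|,\qquad \cP=(V-\tau)\cH_\eps+\tau\cK_\eps.
$$

\begin{lemma}\label{lem:apriori}
Let $M=\cN+\tau$. Then $|V-\tau|\le CM/L$, and in $\Omega_{r_0}$,
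\begin{gather}
|H+ik\cP|\le CM\rho^{\alpha-1},\label{ap1}\\
|H|\le CM\rho^{-3/2},\qquad |E-V\nabla u|\le CM\rho^{-1/2}.\label{ap2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: The voltage.} Proposition \ref{prop:E} with $\gamma=7/4$ and \eqref{gradu} give $|V|\le CM$ and
\begin{equation}\label{crudeE}
\Big|E-\frac{Ve_3}{\eps+q}\Big|\le\frac{CM}\rho\quad\text{in }\Omega_{2r_0}.
\end{equation}
Since $E-\tau\mathbf j$ is a curl,
\begin{equation}\label{gauss}
\int_{\partial D_1^\eps}(E-\tau\mathbf j)\cdot\nu\,dS=0.
\end{equation}
On $\Gamma_+$ we take $\nu\,dS=(-\nabla h_1,1)\,dx'$. The ellipse $\{q<t\}$ has area $c_*t$, so
$$
\int_{|x'|<r_0}\frac{dx'}{\eps+q}=c_*L+O(1),\qquad \int\frac{\eps L\chi}{(\eps+q)^2}\,dx'=c_*L+O(1).
$$
Thus \eqref{crudeE} and \eqref{gauss} yield $c_*L|V-\tau|\le CM$.

\emph{Step 2: The magnetic field.} By Step 1 and \eqref{profbounds},
\begin{equation}\label{Pbound}
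\rho|\cP|+\rho^2|\nabla\cP|\le CM|\log\rho|\quad\text{in }\Omega_{2r_0}.
\end{equation}
We lift the planar field $\cP$ to the gap by setting
$$
Y=\frac{\eps+q}\delta\,(\cP_1,\ \cP_2,\ b\cdot\cP).
$$
Then $Y\cdot\nabla u=0$, so $Y$ is tangential. Also $\dv Y=0$, because $\dv((\eps+q)\cP)=0$ and $\partial_3b=\nabla\delta/\delta$. The factor $(\eps+q)/\delta$ is $1+O(\rho)$ and has bounded gradient. Since $Y_1$ and $Y_2$ do not depend on $x_3$, only horizontal derivatives occur in $\curl Y$. Hence, by \eqref{gradu} and \eqref{Pbound},
\begin{equation}\label{Ybound}
|Y-\cP|+\rho\,|\curl(Y-\cP)|\le CM|\log\rho|.
\end{equation}
The field $G=H+ikY$ is tangential and divergence free, and $\|G\|_{L^2(\Omega_{2r_0})}\le CM$. By \eqref{curls} the feeding current cancels in its curl:
$$
\curl G=-ik\Big(E-\frac{Ve_3}{\eps+q}\Big)+ik\curl(Y-\cP)\quad\text{in }\Omega_{2r_0}.
$$
So $|\curl G|\le CM|\log\rho|/\rho\le CM\rho^{-3/2}$. Proposition \ref{prop:H} and \eqref{Ybound} give \eqref{ap1}. The first bound in \eqref{ap2} then follows from \eqref{Pbound}, and the second from Proposition \ref{prop:E} with $\gamma=3/2$.
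\end{proof}

It remains to bound $\cN$. We do this by passing to the touching configuration. For $k\ge0$, a \emph{limit solution} is a pair $(E,H)$, smooth in $\overline{\Omega^0}\setminus\{0\}$, such that
\begin{gather*}
\curl E=ikH,\quad \curl H=-ikE,\quad \dv E=\dv H=0\quad\text{in }\Omega^0,\\
\nu\times E=0,\quad \nu\cdot H=0\quad\text{on }\partial\Omega^0\setminus\{0\},\qquad \int_{\partial B_R}E\cdot\hat x\,dS=0.
\end{gather*}
When $k=0$, ``outgoing'' will mean that both fields tend to zero at infinity. The compact set $\overline{D_1\cup D_2}$ is star-shaped about the origin. Hence $\Omega^0$ retracts radially onto $\{|x|\ge R\}$, and so it is connected and simply connected.

For $k>0$ we use the following facts from \cite[Chapter 6]{CK}. A solution in $\{|x|\ge R\}$ is outgoing if and only if its Cartesian components satisfy the Sommerfeld condition. By Rellich's lemma, an outgoing solution vanishes if $\operatorname{Re}\int_{\partial B_R}(E\times\overline H)\cdot\hat x\,dS=0$, or if its far field pattern vanishes.

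\begin{lemma}\label{lem:unique}
Let $k\ge0$, and let $(E,H)$ be an outgoing limit solution such that $|E|\le C|x'|^{-1/2}$ and $|H|\le C|x'|^{-3/2}$ in the gap. Then $E=H=0$.
\end{lemma}

\begin{proof}
For $\eps=0$ the area of $\Sigma_r$ is $O(r^3)$. Suppose that $k>0$. The field $\operatorname{Re}(E\times\overline H)$ is divergence free and tangent to the conductors, and its flux through $\Sigma_r$ is $O(r)$. So its flux through $\partial B_R$ is zero. Rellich's lemma and analyticity give $E=H=0$.

Suppose that $k=0$. Then $E=\nabla\phi_1$ and $H=\nabla\phi_2$ for harmonic functions $\phi_l$, and $|\phi_l|\le C|x'|^{-1/2}$ in the gap. At infinity $\phi_l=c_l+O(|x|^{-1})$ and $\nabla\phi_l=O(|x|^{-2})$. The function $\phi_1$ is constant on each $\partial D_i\setminus\{0\}$. The two constants agree, because $\int_{S(x')}E_3\,dx_3\to0$ as $x'\to0$. We normalize this common value and $c_2$ to be zero, and apply Green's formula to $\int|\nabla\phi_l|^2$. The conductors contribute nothing, and $\Sigma_r$ contributes $O(r)$. The contribution of a large sphere tends to zero, for $l=1$ because $E$ has zero flux. Hence $E=H=0$.
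\end{proof}

To compare different values of $\eps$, fix a smooth real function $\omega$ on $\overline{\Omega^0}\setminus\{0\}$. We require that it equal $u_0-\frac12$ in the gap for $|x'|<r_0$, equal $\frac12$ on $\partial D_1$ and $-\frac12$ on $\partial D_2$, and vanish outside a compact subset of $B_R$. Let
\begin{equation}\label{Psi}
\Psi_\eps(x)=x+\eps\,\omega(x)e_3.
\end{equation}
For small $\eps$ this map is increasing on vertical lines, and it is a diffeomorphism of $\Omega^0$ onto $\Omega^\eps\setminus S(0)$. In the gap, $u\circ\Psi_\eps=u_0$ for $|x'|<r_0$.

\begin{lemma}\label{lem:compact}
Let $(E_n,H_n)$ solve \eqref{fed} with $\eps_n\to0$, $k_n\to k\in[0,k_0]$, and with $\cN_n+\tau_n$ bounded. Suppose that the incident fields converge uniformly in $B_{3R}$ to a pair of constant vectors, which is zero if $k>0$. Then a subsequence of $(E_n,H_n)\circ\Psi_{\eps_n}$ converges, uniformly on compact subsets of $(\overline{\Omega^0}\cap\overline{B_{2R}})\setminus\{0\}$, to a limit solution. This limit solution differs from the constant pair by an outgoing field.
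\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}, the fields are bounded in $(\Omega^{\eps_n}\cap B_{2R})\setminus\Omega_r$ for each $r>0$. There the boundaries converge smoothly and $\mathbf j\to0$ with all derivatives. We apply the standard local estimates for the div--curl system, with the condition $\nu\times E_n=0$ or $\nu\cdot H_n=0$. They give a subsequence that converges smoothly on compact subsets of $(\overline{\Omega^0}\cap B_{2R})\setminus\{0\}$.

For $|x|>R$, each Cartesian component of the scattered field is given by Green's representation formula, with kernel $e^{ik_n|x-y|}/(4\pi|x-y|)$, in terms of its Cauchy data on $\partial B_R$. These data converge. So the scattered fields converge locally uniformly in $\{|x|>R\}$, and their limit is outgoing. The equations and the boundary conditions pass to the limit. So does the vanishing of the flux through $\partial B_R$, which holds for $E_n$ because $E_n$ is a curl there.
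\end{proof}

\begin{proposition}\label{prop:uniform}
There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ and $0<k\le k_0$, the solution of \eqref{fed} satisfies
$$
\cN\le C\Big(\tau+\sup_{B_{3R}}\big(|E^\inc|+|H^\inc|\big)\Big).
$$
\end{proposition}

\begin{proof}
Otherwise there are solutions with $\eps_n\to0$, $k_n\to k\in[0,k_0]$, $\cN_n=1$, and $\tau_n\to0$, whose incident fields tend to zero in $B_{3R}$. Lemma \ref{lem:apriori} gives $V_n\to0$. By \eqref{ap2}, the limit provided by Lemma \ref{lem:compact} satisfies the hypotheses of Lemma \ref{lem:unique}, so it is zero. On the other hand, $\rho^{7/4}|H_n|\le C\rho^{1/4}$ in $\Omega_{r_0}$ by \eqref{ap2}. Along the subsequence we conclude that $\limsup\cN_n\le Cr^{1/4}$ for every $r>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:upper} and \ref{thm:asym}]
Take $\tau=0$, so that $\cP=V\cH_\eps$. Proposition \ref{prop:uniform} gives $\cN\le C$, which includes the bound outside $\Omega_{r_0}$. Lemma \ref{lem:apriori} gives $|V|\le C/L$ and the second estimate in \eqref{asym}. With \eqref{profbounds} this proves \eqref{upperH}, and in particular $|H|\le C/\rho$. Proposition \ref{prop:E} with $\gamma=1$ now gives the first estimate in \eqref{asym}, and \eqref{upperE} follows.
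\end{proof}

\section{Reciprocity argument}\label{sec6}

In this section $k>0$ is fixed, and constants may depend on it. We first construct the radiating field that appears in \eqref{defQ}.

\begin{lemma}\label{lem:antenna}
There is a unique outgoing limit solution $(E^*,H^*)$ such that, for some $C$,
\begin{equation}\label{star}
|E^*-\nabla u_0|\le C|x'|^{-1/2},\qquad |H^*|\le C|x'|^{-3/2}\qquad\text{in the gap}.
\end{equation}
\end{lemma}

\begin{proof}
Solve \eqref{fed} with $\tau=1$ and no incident field. By Proposition \ref{prop:uniform} and Lemma \ref{lem:apriori}, $\cN\le C$ and $V\to1$ as $\eps\to0$. Lemma \ref{lem:compact} yields a limit, and \eqref{ap2} gives \eqref{star}. Uniqueness follows from Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:voltage}]
\emph{Step 1: The current through the gap.} For small $r$, let $\cG_r^\eps$ be the part of the gap where $q(x')<r^2$. Let $\Pi_r^\eps$ be its lateral boundary, with unit normal $n$ pointing away from the axis. Define
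$$
I(r)=\int_{\Pi_r^\eps}(\nabla u\times H)\cdot n\,dS,\qquad I^*(r)=\int_{\Pi_r^0}(\nabla u_0\times H^*)\cdot n\,dS.
$$
The field $\nabla u\times H$ is tangential, and its divergence is $ik\nabla u\cdot E$. By \eqref{asym},
\begin{equation}\label{ampere}
I(r)=ik\int_{\cG_r^\eps}\nabla u\cdot E\,dx=ik\Big(V\int_{\cG_r^\eps}|\nabla u|^2\,dx+O(r^2)\Big).
\end{equation}
By \eqref{gradu}, $\int_{S(x')}|\nabla u|^2dx_3=(\eps+q)^{-1}+O(1/\rho)$. So the last integral in \eqref{ampere} equals $c_*\log(1+r^2/\eps)+O(r)$, and
\begin{equation}\label{Ieps}
I(r)=ikVc_*(L+2\log r)+O(r+\eps/r^2).
\end{equation}
The same computation in $\cG_r^0\setminus\cG_{r'}^0$, with \eqref{star} in place of \eqref{asym}, gives
$$
I^*(r)-I^*(r')=2ikc_*\log(r/r')+O(r)\qquad\text{for }0<r'<r.
$$
Hence there is a constant $\cC_0\in\bC$ such that
\begin{equation}\label{Istar}
I^*(r)=ik(2c_*\log r-\cC_0)+O(r).
\end{equation}

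\emph{Step 2: Reciprocity.} Take $r=\eps^{1/3}$ and $U=(\Omega^0\cap B_R)\setminus\cG_r^0$. With $\Psi=\Psi_\eps$ from \eqref{Psi}, put
$$
\tilde E=D\Psi^TE\circ\Psi,\qquad \tilde H=D\Psi^TH\circ\Psi,\qquad A=\det D\Psi\,(D\Psi^TD\Psi)^{-1}.
$$
In $U$ we have $|D\Psi-I|+|A-I|\le C\eps|x|^{-2}\le C\eps^{1/3}$. By \eqref{piola}, $\curl\tilde E=ikA\tilde H$ and $\curl\tilde H=-ikA\tilde E$. Also $\nu\times\tilde E=0$ on the conductors. In the part of $U$ that lies in the gap, Theorems \ref{thm:upper} and \ref{thm:asym} give
\begin{equation}\label{tilde}
|\tilde E-V\nabla u_0|\le C,\qquad |\tilde H|\le C/|x'|.
\end{equation}
The field $Z=\tilde E\times H^*-E^*\times\tilde H$ is tangent to the conductors, and
$$
\dv Z=ikH^*\cdot(A-I)\tilde H-ikE^*\cdot(A-I)\tilde E=O(\eps|x|^{-6}).
$$
Since the gap has thickness $O(|x'|^2)$, we get $\int_U|\dv Z|\le C\eps/r^2$.

On $\partial B_R$ we have $(\tilde E,\tilde H)=(E,H)$. The contribution of the scattered field to the flux of $Z$ is the same for all larger spheres, and it tends to zero because both fields in the pairing are outgoing. By \eqref{defQ}, the flux of $Z$ through $\partial B_R$ is therefore $-ik\cQ$.

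The area of $\Pi_r^0$ is $O(r^3)$. The flux of $\nabla u_0\times\tilde H$ through $\Pi_r^0$ equals $I(r)$, by the invariance of integrals of $2$-forms under $\Psi$. Using \eqref{star} and \eqref{tilde}, and then \eqref{Ieps} and \eqref{Istar}, we find
\begin{align*}
\int_{\Pi_r^0}Z\cdot n\,dS&=VI^*(r)-I(r)+O(r^{3/2})\\
&=-ikV(c_*L+\cC_0)+O(r+\eps/r^2).
\end{align*}
The divergence theorem in $U$ now gives \eqref{circuit}.

\emph{Step 3: The rates.} By \eqref{circuit}, $LV\to\cQ/c_*$. By \eqref{gradu}, $\sup_{\Omega_{r_0}}|\nabla u|=1/\eps+O(1)$. Moreover, $\sqrt\eps\sup_{\Omega_{r_0}}|\cH_\eps|\to\|\cH\|_{L^\infty(\bR^2)}$. This norm is finite by \eqref{profbounds} and positive by \eqref{curls}. Since $L\eps^{\alpha/2}\to0$, the limits \eqref{limits} follow from \eqref{asym}.

\emph{Step 4: Plane waves.} The far field pattern is given by \cite[Chapter 6]{CK}
$$
E^*_\infty(\hat x)=\frac{ik}{4\pi}\,\hat x\times\int_{\partial B_R}\big(\hat y\times E^*+(\hat y\times H^*)\times\hat x\big)e^{-ik\hat x\cdot y}\,dS(y).
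$$
Put $\hat x=-\mathbf d$ and take the product with $\mathbf p$. Since $H^\inc=\mathbf d\times\mathbf p\,e^{ik\mathbf d\cdot x}$, we obtain
$$
\mathbf p\cdot E^*_\infty(-\mathbf d)=\frac{ik}{4\pi}\int_{\partial B_R}(E^*\times H^\inc-E^\inc\times H^*)\cdot\hat y\,dS=-\frac{k^2}{4\pi}\cQ,
$$
which is \eqref{plane}. By \eqref{star}, $E^*$ is not identically zero. By Rellich's lemma and analyticity, neither is $E^*_\infty$. The latter is a real analytic tangential field on $\bS^2$, so its zero set is closed and has measure zero. If $E^*_\infty(-\mathbf d)\ne0$, then \eqref{plane} is a nonzero linear form on the two-dimensional space $\{\mathbf p\in\bC^3:\mathbf p\cdot\mathbf d=0\}$. This proves the last assertion.
\end{proof}

\section{A low frequency example}\label{sec7}

Here $D_2=\mathsf RD_1$, where $\mathsf R(x',x_3)=(x',-x_3)$, and the incident field is $E^\inc=e_3e^{ikx_1}$, $H^\inc=-e_2e^{ikx_1}$. We take $k_0=1$.

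\begin{proof}[Proof of Theorem \ref{thm:low}]
We claim that $L|V|\ge c$ when $\eps$ and $k$ are small. If not, there are $\eps_n,k_n\to0$ with $L_nV_n\to0$. By Proposition \ref{prop:uniform} and Lemma \ref{lem:compact}, a subsequence of $E_n$ converges to the electric field $E^0$ of a limit solution with $k=0$, and $E^0\to e_3$ at infinity. By \eqref{asym}, $E^0$ is bounded, and the flux of $E_n$ through $\Gamma_+\cap\{|x'|<r\}$ is at most $CL_n|V_n|+Cr^2$ in absolute value. We let $n\to\infty$ and then $r\to0$ in \eqref{gauss}, and obtain
\begin{equation}\label{noflux}
\int_{\partial D_1}E^0\cdot\nu\,dS=0.
\end{equation}

Lemma \ref{lem:unique}, applied to the electric field $E^0(x)+\mathsf RE^0(\mathsf Rx)$ and the zero magnetic field, shows that $E^0(x)=-\mathsf RE^0(\mathsf Rx)$. Applied to $\operatorname{Im}E^0$, it shows that $E^0$ is real. As in the proof of that lemma, $E^0=\nabla\phi$, where $\phi$ is harmonic and vanishes on both conductors. Thus $\phi$ is odd in $x_3$ and continuous at the origin, and $\phi-x_3\to0$ at infinity. By the maximum principle, $\phi>0$ in $\Omega^0\cap\{x_3>0\}$. By Hopf's lemma, $\partial_\nu\phi$ has a strict sign on $\partial D_1\cap\{x_3>0\}$. This contradicts \eqref{noflux} and proves the claim.

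The lower bound for $E$ follows, since $|V|\le\eps\|E\|_{L^\infty(\Omega_{r_0})}$. For $H$ we use \eqref{ampere} with $r=\sqrt\eps$. The constant in its error term comes from \eqref{asym}, so it is independent of $k\le1$. As $\int_{\cG_r^\eps}|\nabla u|^2\ge c$ and $\int_{\Pi_r^\eps}|\nabla u|\,dS\le C\sqrt\eps$, we get
$$
C\sqrt\eps\,\|H\|_{L^\infty(\Omega_{r_0})}\ge|I(\sqrt\eps)|\ge k(c|V|-C\eps)\ge\frac{c'k}L
$$
for small $\eps$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BASL} I. Babu\v ska, B. Andersson, P. J. Smith, and K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. \textbf{172} (1999), 27--77.

\bibitem{BLY1} E. S. Bao, Y. Y. Li, and B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. \textbf{193} (2009), 195--226.

\bibitem{BLY2} E. S. Bao, Y. Y. Li, and B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations \textbf{35} (2010), 1982--2006.

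\bibitem{Chen} S. Chen, \emph{The maximum principle and optimal gradient estimates of solutions to the insulated conductivity problem}, arXiv:2611.06016.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse acoustic and electromagnetic scattering theory}, 3rd ed., Springer, 2013.

\bibitem{DFL} Y. Deng, X. Fang, and H. Liu, \emph{Gradient estimates for electric fields with multiscale inclusions in the quasi-static regime}, Multiscale Model. Simul. \textbf{20} (2022).

\bibitem{DLZ} Y. Deng, H. Liu, and L. Zhu, \emph{Optimal estimate of electromagnetic field concentration between nearly-touching inclusions in the quasi-static regime}, arXiv preprint, 2024.

\bibitem{DLY} H. Dong, Y. Y. Li, and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem{DLY2} H. Dong, Y. Y. Li, and Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, J. Math. Pures Appl. \textbf{189} (2024).

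\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{DYZ} H. Dong, Z. Yang, and H. Zhu, \emph{The insulated conductivity problem with $p$-Laplacian}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{DYZ2} H. Dong, Z. Yang, and H. Zhu, \emph{The conductivity problem with imperfect bonding interfaces and finite internal conductivities}, arXiv:2610.05708.

\bibitem{Har} R. F. Harrington, \emph{Time-harmonic electromagnetic fields}, McGraw-Hill, 1961.

\bibitem{Kang} H. Kang, \emph{Quantitative analysis of field concentration in presence of closely located inclusions of high contrast}, Proceedings of the International Congress of Mathematicians 2022, EMS Press.

\bibitem{KLY} H. Kang, M. Lim, and K. Yun, \emph{Characterization of the electric field concentration between two adjacent spherical perfect conductors}, SIAM J. Appl. Math. \textbf{74} (2014), 125--146.

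\bibitem{Kel} J. B. Keller, \emph{Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders}, J. Appl. Phys. \textbf{34} (1963), 991--993.

\bibitem{LLY} H. Li, Y. Y. Li, and Z. Yang, \emph{Asymptotics of the gradient of solutions to the perfect conductivity problem}, Multiscale Model. Simul. \textbf{17} (2019), 899--925.

\bibitem{LZhang} H. Li and J. Zhang, \emph{Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness}, arXiv:2611.38661.

\bibitem{LZhao} H. Li and Y. Zhao, \emph{Optimal gradient estimates for the insulated conductivity problem with general convex inclusions case}, arXiv preprint, 2024.

\bibitem{LY} Y. Y. Li and Z. Yang, \emph{Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, Math. Ann. \textbf{385} (2023), 1775--1796.

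\bibitem{LimYun} M. Lim and K. Yun, \emph{Blow-up of electric fields between closely spaced spherical perfect conductors}, Comm. Partial Differential Equations \textbf{34} (2009), 1287--1315.

\bibitem{Ma} L. Ma, \emph{A simple proof for the insulated conductivity problem and application to flat boundaries}, arXiv:2604.17314.

\bibitem{Ned} J.-C. N\'ed\'elec, \emph{Acoustic and electromagnetic equations}, Springer, 2001.

\bibitem{Yun} K. Yun, \emph{An optimal estimate for electric fields on the shortest line segment between two spherical insulators in three dimensions}, J. Differential Equations \textbf{261} (2016), 148--188.

\end{thebibliography}

\end{document}
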